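\documentclass{article}
\usepackage{latexsym,amsmath,amssymb}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\begin{document}
\title{Factorization of Polynomials in One Variable over the Semiring of Natural Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent 2020 Mathematics Subject Classification: Primary: 16Y60; Secondary: 68Q17, 11C08, 11R06

\noindent Key words and phrases: polynomial factorization, semiring, Minkowski sum, multiset, cyclotomic polynomial, NP-intermediate problem

\begin{abstract}
We study factorization of polynomials with nonnegative integer coefficients, that is, decomposition of multisets as Minkowski sums. If the degree and the coefficients are at most $n$, we list all divisors in time $\exp(O(\log^4 n))$. We prove that under the exponential time hypothesis reducibility cannot be decided in time $\exp((\log n)^{2-\epsilon})$. Under that hypothesis the problem is therefore neither in P nor NP-hard, although it is in P over the integers and NP-complete over the Boolean and tropical semirings. For degree $D$ and coefficients of $h$ bits our algorithm takes time $\exp(h^2(\log D)^{O(1)})$, and under the same hypothesis the exponent $2$ is best possible. With coefficients in binary the problem is NP-complete. The algorithm extends to any number of variables.
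\end{abstract}

\section{Introduction}

The natural numbers $\N=\{0,1,2,\ldots\}$ form the semiring which maps into every other. A polynomial over $\N$ records a finite multiset of exponents, and multiplication of polynomials is Minkowski sum of multisets. Factoring over $\N$ occurs in writing a set as a direct sum, a random variable as a sum of independent ones, or a disconnected graph as a Cartesian product \cite{HIK}. It lies between two problems whose complexity is known. If negative coefficients are admitted, factorization takes polynomial time, by Lenstra, Lenstra and Lov\'asz \cite{LLL}. If multiplicities are forgotten, we get Boolean polynomials. Kim and Roush \cite{KR}, working on a problem of Speyer and Sturmfels \cite{SS}, showed that factoring Boolean and tropical polynomials is NP-complete, even with all numbers written in unary.

NP-completeness has also been proved for Minkowski decomposition of lattice polygons by Gao and Lauder \cite{GL}, and for recognition of sets $A+A$ by Abboud, Fischer, Safier and Wallheimer \cite{AFSW}. Margara \cite{Mar} asked what becomes of the theorem of Kim and Roush when multiplicities are kept. He posed the question both for multisets and for polynomials over $\N$, noted that neither a polynomial time algorithm nor a hardness proof was known, and gave a heuristic. The closest hardness results are those of Bausch and Cubitt \cite{BC} on decomposing probability distributions, where the coefficients are nonnegative reals, and of Dennunzio, Formenti and Margara \cite{DFM} on integer factors with side conditions.

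Here we show that the answer is of a third kind. Let $F\in\N[x]$ have degree $D$, and put $n=D+F(1)$ and $h=\log 2F(1)$. All divisors of $F$ over $\N$ can be listed in time
$$\exp\big(O(h^2\log^2D+h\log^3D)\big)\le \exp(O(\log^4 n))$$
(Theorem 11). Under the exponential time hypothesis, reducibility cannot be decided in time
$$\exp\big(o(\log^2n/(\log\log n)^8)\big),$$
and $h^2$ cannot be lowered to $h^{2-\epsilon}$, whatever power of $\log D$ is allowed (Theorem 9). So under that hypothesis the unary problem, which is the exact counterpart of the problem of Kim and Roush, is NP-intermediate. On the way we prove NP-completeness for coefficients in binary (Theorem 5). That statement is close to the one in \cite{BC}, and it serves mainly to introduce our construction.

Both bounds come from the Fourier coefficients of $\log|P|$ on the unit circle, where $P$ is a divisor. The algorithm guesses them approximately and rounds them to recover the cyclotomic part of $P$. The guessing is Maurey's sampling method \cite{Pis}, used as Lipton, Markakis and Mehta \cite{LMM} used sampling for approximate Nash equilibria. The remaining factors are few, by a theorem of Dobrowolski \cite{Dob}. For the lower bound we move $M$ groups of cyclotomic factors between two divisors, in random directions, so that $\log|P|$ changes by only about $\sqrt M$. Random choices were used to keep products of factors $1-x^a$ small by Odlyzko \cite{Odl}. We must also keep the coefficients nonnegative, and for this we prove a quantitative positivity lemma in the tradition of Poincar\'e and P\'olya.

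\section{Polynomials over the natural numbers and Minkowski sum}

Logarithms are natural, and $\|G\|$ is the sum of the absolute values of the coefficients of $G$. Polynomials in one variable are given by the list of all their coefficients.

Definition. A polynomial $F\in\N[x]$ is normalized if $F(0)\ne0$ and its coefficients have greatest common divisor $1$. It is then reducible if it is a product of two nonconstant polynomials in $\N[x]$. The unary problem is to decide reducibility when the coefficients are written in unary. Its input length is polynomially related to $n=\deg F+F(1)$.

Example. We have
$$1+x+\ldots+x^5=(1+x)(1+x^2+x^4)=(1+x^3)(1+x+x^2).$$
The second factorization comes from the first by moving $1-x+x^2$ from one factor to the other.

Let $\Phi_t$ be the cyclotomic polynomials, with $\Phi_1=1-x$. Then
$$1-x^s=\prod_{t|s}\Phi_t,\qquad \Phi_t=\prod_{s|t}(1-x^s)^{\mu(t/s)}.$$
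For $t>1$ the polynomial $\Phi_t$ is monic and palindromic, and $\Phi_t(1)=1$ unless $t$ is a prime power. If the prime $p$ does not divide $a$, then $\Phi_p(x^a)=\prod_{d|a}\Phi_{pd}$.

The following notation holds through Section 4. Fix $j\ge2$, on which implied constants may depend. Let $M$ be large and $r=2\lceil M^{1/j}\rceil$. By the prime number theorem there is an integer $X=O(r\log r)$ such that $[X,(1+\frac1{2j})X]$ contains $jr$ odd primes. Divide $jr$ such primes into $j$ classes of size $r$. Let $T$ be the set of products of one prime from each class, and put
$$t_0=X^j,\qquad \Xi=\prod_{t\in T}\Phi_t.$$
Then $T\subset[t_0,2t_0)$ and $M\le t_0\le M^{1+o(1)}$.

Definition. A transfer is a rational function $U=\prod_{t\in T}\Phi_t^{y_t}$ with all $y_t\in\{-1,0,1\}$. We set $y_s=0$ for $s\notin T$, and identify $U$ with its power series. A transfer is flat if $U\equiv1\pmod{x^{t_0}}$.

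For every transfer, $\Xi U$ is an integer polynomial and $U(0)=U(1)=1$.

Proposition 1. A transfer $U$ is flat if and only if $U=\prod_{t\in T}(1-x^t)^{y_t}$, and then
$$U\equiv1-\sum_t y_tx^t\pmod{x^{2t_0}}.$$
If $U$ and $U^{-1}$ both have nonnegative coefficients in degrees below $t_0$, then $U$ is flat.

Proof. Write $U=\prod_s(1-x^s)^{b_s}$. Proper divisors of elements of $T$ are less than $t_0$, so $b_s=y_s$ for $s\ge t_0$. If $s$ is least with $b_s\ne0$, then $U^{\pm1}=1\mp b_sx^s+\cdots$. All the assertions follow. $\Box$

Proposition 2. There are disjoint sets $T_1,\ldots,T_M\subset T$ of size $2^j$, and signs $\sigma(t)$ taking both values on each $T_i$, such that each $g_i=\prod_{t\in T_i}\Phi_t^{\sigma(t)}$ is flat.

Proof. Split each class into pairs, and give the two primes in a pair opposite signs. Let $\sigma(t)$ be the product of the signs of the primes dividing $t$. A choice of one pair from each class gives $2^j$ elements of $T$. There are $(r/2)^j\ge M$ such choices, and we take $M$ of the resulting sets. A proper divisor $d$ of an element of $T_i$ misses some class, so the signs of the multiples of $d$ in $T_i$ sum to zero. Hence $\prod_{t\in T_i}(1-x^t)^{\sigma(t)}=g_i$. $\Box$

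For $\varepsilon\in\{-1,1\}^M$ and $z\in\{0,1\}^M$ we thus have a flat transfer
$$U_{\varepsilon,z}=\prod_{i=1}^M g_i^{\varepsilon_iz_i}.$$
Given $\varepsilon$, fix $t(i)\in T_i$ with $\sigma(t(i))=\varepsilon_i$. In $U_{\varepsilon,z}$ we then have $y_{t(i)}=z_i$.

Proposition 3. Let $I\subset T$, let $\theta$ be an integer, and put $s=2t_0-1$ and
$$\tau_{I,\theta}=\sum_{t\in I}x^{s-t}+|I|\,(x^{t_0}+\ldots+x^{s-1})+\theta x^s.$$
For flat $U$, the coefficients of $\tau_{I,\theta}U$ in degrees below $2t_0$ are all nonnegative if and only if $\sum_{t\in I}y_t\le\theta$.

Proof. Use Proposition 1. Below degree $t_0$ the coefficients are $0$ or $1$. In degree $i$ with $t_0\le i<s$ the coefficient is $|I|-\sum_{t\in I}y_{i-s+t}\ge0$. In degree $s$ it is $\theta-\sum_{t\in I}y_t$. $\Box$

\section{NP-completeness}

We reduce from the independent set problem on $M$ vertices. The reduction is used twice, so we first isolate what it needs.

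Definition. Let $\cU$ be a set of flat transfers which contains $1$ and is closed under inversion. A frame for $\cU$, with bound $C\in\N$, is a triple $A,\Omega,E$ of multiples of $\Xi$ in $\Z[x]$ such that

(i) $\deg\Omega\le\deg A$ and $\Omega\equiv1\pmod{x^{2t_0}}$;

(ii) $\deg E\le\deg A$ and $E/\Xi\equiv x^{\deg A-\deg\Xi}\pmod 2$;

(iii) for each $U\in\cU$, the coefficients of $AU$ in all degrees from $0$ to $\deg(AU)$ lie in $[1,C]$, and those of $\Omega U$ and $EU$ lie in $[-C,C]$.

The polynomial $\Omega$ will carry the tests of Proposition 3, $A$ will cover unwanted negative coefficients, and $E$ will rule out unwanted factors.

Lemma 4. Suppose we are given a frame for $\cU$, a graph $\Gamma$ on $\{1,\ldots,M\}$, an integer $1\le k\le M$, and $\varepsilon\in\{-1,1\}^M$. In time polynomial in $M$, $\deg A$ and $\log C$ we can compute a normalized $F\in\N[x]$ with
$$\deg F\le(M\deg A)^{O(1)},\qquad F(1)\le(CM\deg A)^{O(1)}$$
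which has the following two properties.

(a) If $F$ is reducible, then $\Gamma$ has an independent set of size $k$.

(b) If $z$ is the indicator vector of an independent set of size $k$ and $U_{\varepsilon,z}\in\cU$, then $F$ is reducible.

Proof. Put $\ell=2t_0+2\deg A+1$. For a list $\tau_1,\ldots,\tau_q$ of polynomials as in Proposition 3, form
\begin{align*}
G={}&2(\Omega+Cx^{t_0}A)+2\sum_{i=1}^q x^{i\ell}\big(\tau_i\Omega+C\|\tau_i\|x^{2t_0}A\big)\\
&+x^{(q+1)\ell}(E+2CA).
\end{align*}
Call the expressions in parentheses the blocks. A block multiplied by any transfer $U$ is a polynomial of degree less than $\ell$. So different blocks occupy different ranges of degrees in $GU$.

The integer polynomial $G/\Xi$ has constant term $2$. By (ii) its leading coefficient is odd and its other coefficients are even. It is therefore irreducible over the rationals by Eisenstein's criterion.

Let $G_1$ be the polynomial $G$ for the list of all $\tau_{\{t(u),t(v)\},1}$, where $uv$ is an edge of $\Gamma$. Let $G_2$ be the polynomial $G$ for the single test $\tau_{I,-k}$, where $I=\{t(1),\ldots,t(M)\}$. If $G_1G_2$ has a negative coefficient, put $F=1+x$. Otherwise let $F$ be $G_1G_2$ divided by the greatest common divisor of its coefficients. Since $1\in\cU$, the coefficients of $A,\Omega,E$ are bounded by $C$, and the bounds on size and time follow.

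Suppose $F=PQ$ with $P,Q\in\N[x]$ nonconstant. A constant times a product of polynomials $\Phi_t$, $t\in T$, has the same value at $0$ and at $1$. If its coefficients are nonnegative it must be constant. So each of $P,Q$ receives one of the two irreducible factors $G_1/\Xi$ and $G_2/\Xi$. Up to order and positive constants, therefore,
$$P=G_1U,\qquad Q=G_2U^{-1}$$
for some transfer $U$. The first blocks show that $U$ and $U^{-1}$ are nonnegative below degree $t_0$, so $U$ is flat by Proposition 1. By (i) and Proposition 3, the middle blocks give
$$y_{t(u)}+y_{t(v)}\le1\ \mbox{ for each edge } uv,\qquad \sum_i y_{t(i)}\ge k.$$
Hence $\{i: y_{t(i)}=1\}$ is independent and has at least $k$ elements. This proves (a).

For (b) let $U=U_{\varepsilon,z}$, and consider $G_1U$ and $G_2U^{-1}$. In each block, the coefficients before the term containing $A$ begins are nonnegative, by flatness and Proposition 3. From that point on, the term containing $A$ dominates the other term, by (iii) and the degree bounds in (i) and (ii). So both polynomials are in $\N[x]$, and so is their product $G_1G_2$. By Gauss's lemma their primitive parts give a factorization of $F$. $\Box$

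Theorem 5. Reducibility in $\N[x]$ is NP-complete when the coefficients are written in binary.

Proof. The coefficients of a factor are at most $F(1)$, so the problem is in NP. Take $j=2$ and let $\cU$ consist of all flat transfers. Write each element of $T$ as $pq$ with $p$ in the first class, and put
$$A=\Xi\,(1+x+\ldots+x^{16t_0^2})\prod_{pq\in T}\Phi_p^2.$$
For $e=0,1,2$ the polynomial $\Phi_{pq}^e\Phi_p^2=\Phi_p(x^q)^e\Phi_p^{2-e}$ is in $\N[x]$, has constant term $1$, and has degree less than $8t_0$. Since $|T|\le t_0$, the geometric sum is longer than the product of these factors, so all coefficients of $AU$ are positive.

Let $\Omega$ be $\Xi$ times the truncation of the series $1/\Xi$ below degree $2t_0$, and let $E=x^{\deg A-\deg\Xi}\,\Xi$. All degrees are polynomial in $M$ and all coefficients have polynomially many bits. So this is a frame with $\log C=M^{O(1)}$. Lemma 4, with any $\varepsilon$, is now a polynomial time reduction from the independent set problem. $\Box$

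\section{Factorization with small coefficients}

In unary the preceding reduction has size at least exponential in $M$, and gives no information. We now construct a frame in which $\log C$ is only about $\sqrt M$. Let $W$ be the product of all $jr$ primes, and put
$$\Lambda=4t_0^2,\qquad w=\Lambda^6,\qquad b=\sqrt M(\log M)^{7/4},$$
$$K=\lceil\sqrt M(\log M)^3\rceil,\qquad S=4(W+Kw).$$
Then $\log w=O(\log M)$ and $\log S=O(M^{1/j}\log M)$. Consequently
\begin{equation}
b\log w+\log S=o(K),\qquad K\le M\le\Lambda. \label{par}
\end{equation}
In this section $\cU$ is the set of flat transfers satisfying
$$|\log U(x)|\le b\quad\mbox{for } |x|\le1-1/w,$$
where the logarithm is the analytic branch vanishing at $0$. This set contains $1$ and is closed under inversion.

Lemma 6. In time $\exp(O(\log^2M))$ we can list a set $\cE\subset\{-1,1\}^M$ such that for every $z\in\{0,1\}^M$ some $\varepsilon\in\cE$ has $U_{\varepsilon,z}\in\cU$.

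Proof. On the disc $|x|\le1-1/w$, the function $\log(1-x^t)$ has modulus at most $\log w$, and its derivative has modulus at most $w$. So $|\log g_i|\le a$, where $a=2^j\log w$, and the derivative of $\log U_{\varepsilon,z}$ is bounded by $2^jMw$. Take $\nu=2^{j+2}Mw$ equally spaced points on the boundary of the disc. By the maximum principle, it suffices to have $|\log U_{\varepsilon,z}|\le b-1$ at these points.

Let $\kappa$ be the least even integer with $2^\kappa>\nu$, so that $\kappa=O(\log M)$. There is an explicit sample space $\cE$ of size $M^{O(\kappa)}$ on which any $\kappa$ of the signs $\varepsilon_i$ are independent and uniform \cite{ABI}. Fix $z$ and one of the points $x$, and expand the $\kappa$th power of $|\sum_i\varepsilon_iz_i\log g_i(x)|$. Only the terms in which every index occurs an even number of times have nonzero mean, and there are at most $(\kappa M)^{\kappa/2}$ of them. So the mean is at most $(\kappa Ma^2)^{\kappa/2}$.

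By Markov's inequality, $|\log U_{\varepsilon,z}(x)|>2a\sqrt{\kappa M}$ with probability at most $2^{-\kappa}$. Some $\varepsilon$ avoids this at all $\nu$ points. Finally $2a\sqrt{\kappa M}=O(\sqrt M(\log M)^{3/2})$, which is less than $b-1$ for large $M$. $\Box$

The next lemma gives one multiplier which makes every member of $\cU$ positive. Put $B=1+x+\ldots+x^{w-1}$.

Lemma 7. Let $U\in\cU$. Then $|U(x)|\le4Se^b$ for $|x|\le1-1/S$, and the coefficients of the series $B^KU/(1-x)$ are positive in all degrees $s<S$.

Proof. We have $U=\prod_\zeta(1-x/\zeta)^{\pm1}$, where $\zeta$ ranges over at most $\Lambda$ distinct roots of unity. Their orders are less than $2t_0$, so they are at distance at least $1/\Lambda$ from each other and from $1$.

Let $1-1/w\le|x|\le1-1/S$, and let $x'$ be the point of modulus $1-1/w$ on the same ray. At most one $\zeta$ is at distance less than $1/(2\Lambda)$ from $x'$. In passing from $x'$ to $x$, its factor changes in modulus by a ratio of at most $2S$. Every other factor changes by a ratio $1+O(\Lambda/w)$, and these together contribute at most $2$. This gives the first assertion.

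Put $Z=(U-1)/(1-x)$. Since $U(1)=1$, we have $U=\prod_\zeta\big(1+\frac{1-x}{\zeta-1}\big)^{\pm1}$. If $|1-x|\le1/(4\Lambda^2)$, the logarithms of these factors sum in modulus to at most $2\Lambda^2|1-x|\le1/2$. Hence
\begin{equation}
|Z(x)|\le4\Lambda^2\quad\mbox{for }|1-x|\le1/(4\Lambda^2). \label{near}
\end{equation}
On the rest of the disc $|x|\le1-1/S$, the first assertion and (\ref{par}) give
\begin{equation}
|Z(x)|\le4\Lambda^2(1+4Se^b)=e^{o(K)}. \label{far}
\end{equation}

First let $s<w$. Modulo $x^w$ we have $B^KU\equiv V^K$, where $V=U^{1/K}/(1-x)$. On the circle $|x|=1-1/w$ we have $|U^{1/K}-1|\le2b/K$, and the mean of $1/|1-x|$ is $O(\log w)$. By Cauchy's formula, each coefficient of $V$ below degree $w$ is $1+O(b\log w/K)$. These coefficients are real, and by (\ref{par}) they are positive. So the coefficients of $V^K/(1-x)$ below degree $w$ are positive.

Now let $w\le s<S$, and write $L=B^K=\sum L_ix^i$. The coefficient in question is
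\begin{equation}
\sum_{i\le s}L_i+[x^s]\,LZ, \label{coef}
\end{equation}
where $[x^s]$ extracts the coefficient of $x^s$. We show that the first term exceeds the modulus of the second.

A product of polynomials with positive log-concave coefficients again has positive log-concave coefficients \cite{Sta}. So $L_{i-1}/L_i$ is nondecreasing in $i$, and by symmetry the largest coefficient is at $u_0=\lfloor K(w-1)/2\rfloor$. For $i<w$ we have $L_i=\binom{i+K-1}{K-1}$, and the ratio is $i/(i+K-1)$. Therefore
$$1-2K/w\le L_{i-1}/L_i\le1\quad\mbox{for } w/2\le i\le u_0.$$
Put $u=\min(s,u_0)$, which is at least $w$. Then $L_{u-i}\ge L_u/2$ for $0\le i\le w/(4K)$, and so
\begin{equation}
\sum_{i\le s}L_i\ge \frac{wL_u}{8K}. \label{main}
\end{equation}

Put $\rho_0=L_{s-1}/L_s$ if $s\le u_0$, and $\rho_0=1$ otherwise. In both cases $L_i\rho_0^i$ is largest at $i=u$, and $L(\rho_0)\rho_0^{-s}\le KwL_u$. We use the circle of radius $\rho=\rho_0(1-1/S)$, for which
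$$L(\rho)\rho^{-s}\le4KwL_u,\qquad 1-3K/w\le\rho\le1-1/S.$$
The lower bound on $\rho$ gives $B(\rho)\ge w/(12K)$. On this circle, therefore,
$$\frac{|B(x)|}{B(\rho)}\le\min\Big(1,\frac{24K}{w|1-x|}\Big).$$
Since $|1-\rho e^{i\theta}|\ge|\theta|/3$ for $|\theta|\le\pi$, the square of the right side has mean $O(K/w)$. By (\ref{near}), the arc $|1-x|\le1/(4\Lambda^2)$ contributes $O(\Lambda^2K/w)$ to the mean of $|LZ|/L(\rho)$. Off this arc $|B(x)|/B(\rho)\le96K\Lambda^2/w\le1/e$, so by (\ref{far}) the contribution is at most $e^{-K+o(K)}<1/w$. Cauchy's formula now gives
$$\big|[x^s]\,LZ\big|=O(\Lambda^2K^2)\,L_u.$$
As $\Lambda^2K^3\le\Lambda^5=o(w)$, comparison with (\ref{main}) shows that (\ref{coef}) is positive. $\Box$

We have no useful bound for the coefficients of $\Xi$ itself. Instead we obtain $\Xi$ as the greatest common divisor of polynomials with small coefficients.

Lemma 8. The set $\cU$ has a frame with $\deg A<2S$ and $C=w^KS^3$. It can be computed in time polynomial in $S$.

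Proof. Let $W_i$ be the product of the primes outside class $i$, and put
$$\Omega_i=\prod_{p\ {\rm in\ class}\ i}\Phi_p(x^{W_i})\qquad(1\le i\le j).$$
This polynomial is monic, has nonnegative coefficients and constant term $1$, and satisfies $\deg\Omega_i\le W$ and $\Omega_i(1)\le W$. It is the product of the $\Phi_d$ over those $d|W$ which contain exactly one prime of class $i$. So the factors common to all the $\Omega_i$ are exactly those of $\Xi$. As $W$ is odd, $x^W-1$ is squarefree modulo $2$. Hence the $j$ polynomials $\Omega_i/\Xi$ have greatest common divisor $1$ modulo $2$.

Take
$$\Omega=\Omega_1,\qquad A=B^K\,\Omega_1\,(1+x+\ldots+x^{S-1}).$$
Condition (i) holds because $W_1\ge X^r\ge2t_0$.

Put $d=\deg A-\deg\Xi$, so that $d\ge S-1\ge2W$. By Euclid's algorithm solve
$$\sum_i\alpha_i\,\Omega_i/\Xi\equiv x^d\pmod2.$$
Reduce $\alpha_2,\ldots,\alpha_j$ modulo $\Omega_1/\Xi$ and adjust $\alpha_1$ accordingly. Then every summand has degree at most $d$. Lift the $\alpha_i$ to polynomials with coefficients $0,1$, and take $E=\sum\alpha_i\Omega_i$. This gives (ii).

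Let $U\in\cU$. The polynomial $AU$ is a product of cyclotomic polynomials other than $\Phi_1$, so it is palindromic. Its degree is at most $S-1+Kw+2W\le2S-2$. Thus each of its coefficients equals one in a degree below $S$. In those degrees it agrees with $\Omega_1\cdot B^KU/(1-x)$, which is positive by Lemma 7. Its coefficients are integers whose sum is $A(1)\le w^KS^2$, so they lie in $[1,C]$.

Each $\Omega_iU$ is a polynomial of degree at most $S$. By Lemma 7 and Cauchy's formula on $|x|=1-1/S$, its coefficients have modulus at most $16S^2e^b$. Those of $EU$ therefore have modulus at most $32jS^3e^b\le C$. This gives (iii). $\Box$

Definition. The exponential time hypothesis (ETH) states that, for some $\delta>0$, 3-satisfiability in $v$ variables cannot be decided in time $O(2^{\delta v})$.

Impagliazzo, Paturi and Zane \cite{IPZ} proved that under ETH the independent set problem on $M$ vertices cannot be solved in time $2^{o(M)}$.

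Theorem 9. Assume ETH. For normalized $F\in\N[x]$ of degree $D$, put $n=D+F(1)$ and $h=\log2F(1)$.

(a) Reducibility cannot be decided in time $\exp(o(\log^2n/(\log\log n)^8))$.

(b) For no constants $\epsilon,c>0$ can it be decided in time $\exp(O(h^{2-\epsilon}\log^cD))$.

Proof. Given $\Gamma$ and $k$, apply Lemma 4 with the frame of Lemma 8, once for each $\varepsilon\in\cE$. By Lemmas 4 and 6, $\Gamma$ has an independent set of size $k$ if and only if one of the resulting polynomials is reducible. There are $\exp(O(\log^2M))$ of them, and each has
$$h=O(\sqrt M\log^4M),\qquad\log D=O(M^{1/j}\log M).$$
They can all be written down, even in unary, in time $2^{o(M)}$.

For (a) take $j=2$. Then $\log n=O(\sqrt M\log^4M)$, and the supposed algorithm would solve the independent set problem in time $2^{o(M)}$. For (b) we may assume $\epsilon<1$, and we take $j>2c/\epsilon$. Then $h^{2-\epsilon}\log^cD\le M^{1-\epsilon/2+c/j+o(1)}=o(M)$, with the same consequence. $\Box$

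\section{Algorithms for factoring}

For nonzero $P\in\Z[x]$ and $t\ge1$ put
$$m(P)=\frac1{2\pi}\int_0^{2\pi}\log|P(e^{i\theta})|\,d\theta,\qquad
a_t(P)=\frac1\pi\int_0^{2\pi}\log|P(e^{i\theta})|\cos t\theta\,d\theta.$$
Both are additive over products. The first is the logarithmic Mahler measure, and it is nonnegative by Jensen's formula. The series for the logarithm shows that a root $\alpha$ of $P$ contributes $-{\rm Re}(\alpha^t)/t$ to $a_t(P)$ if $|\alpha|\le1$, and $-{\rm Re}(\alpha^{-t})/t$ if $|\alpha|\ge1$. In particular
\begin{equation}
a_t(1-x^s)=\begin{cases}-s/t&\mbox{if }s|t,\\0&\mbox{otherwise.}\end{cases} \label{tri}
\end{equation}

Integer polynomials can be factored over $\Z$ in polynomial time \cite{LLL}. Their complex roots can be approximated in time polynomial in the input length and the number of bits required \cite{Pan}. We also use the following weak form of a known theorem.

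Theorem (Dobrowolski \cite{Dob}). There is an absolute constant $c>0$ such that $m(g)\ge c/(\log2d)^3$ for every irreducible $g\in\Z[x]$ of degree $d\ge1$ which is not, up to sign, $x$ or a cyclotomic polynomial.

This leaves the cyclotomic factors. They have measure zero, and as Section 4 shows, they can be too numerous for us to try all subsets.

Lemma 10. Let $H\ge1$ and $Y\ge2$ be integers, and $h=\log2H$. There is an explicit list of $\exp(O(h^2\log Y\log(2hY)))$ real vectors $(c_1,\ldots,c_Y)$ with the following property. If $P\in\Z[x]$ is nonzero and $|P|\le H$ on the unit circle, then some vector in the list has $|c_t-a_t(P)|\le1/4$ for all $t\le Y$.

Proof. The function $h-\log|P(e^{i\theta})|$ is positive, and its mean $\lambda=h-m(P)$ lies in $(0,h]$. Let $\theta$ be a random angle with density proportional to this function. Then $a_t(P)$ is the expected value of $-2\lambda\cos t\theta$.

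Take $q=\lceil2^{12}h^2\log2Y\rceil$ independent samples $\theta_1,\ldots,\theta_q$. By Hoeffding's inequality, the average of the $\cos t\theta_i$ differs from its expectation by more than $1/(32h)$ with probability at most $2/(2Y)^2$. So for some choice of samples the numbers
$$c_t=-\frac{2\lambda}q\sum_{i=1}^q\cos t\theta_i$$
are within $1/16$ of $a_t(P)$ for all $t\le Y$.

Round each $\theta_i$ to a multiple of $1/\lceil32hY\rceil$, and then round $\lambda$ to a multiple of $1/32$. Each of the two steps changes $c_t$ by at most $1/16$. Our list consists of the vectors given by the displayed formula for all possible rounded values. There are $O(h)$ values of $\lambda$ and $O(hY)$ values of each angle. $\Box$

Theorem 11. Let $F\in\N[x]$ be normalized of degree $D\ge2$, and put $h=\log2F(1)$. All factorizations $F=PQ$ in $\N[x]$ can be listed by a deterministic algorithm in time
$$\exp\big(O(h^2\log^2D+h\log^3D)\big).$$
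In particular their number satisfies the same bound.

Proof. Factor $F$ over $\Z$, choosing signs so that all constant terms are positive. Every divisor over $\N$ is a subproduct. If $h>D$, try all subproducts, of which there are at most $2^D$. So assume $h\le D$.

On the unit circle $|F|\le F(1)$, so $m(F)\le h$. By Dobrowolski's theorem $F$ has $O(h\log^3D)$ noncyclotomic factors, counted with multiplicity. We try every subproduct $R$ of these as the noncyclotomic part of $P$.

If $\Phi_t$ divides $F$, then $\sqrt{t/2}\le\varphi(t)\le D$. So with $Y=2D^2$ we can write
$$P=R\prod_{s\le Y}(1-x^s)^{b_s},\qquad b_s\in\Z,\quad|b_s|\le D.$$
By (\ref{tri}), for every $t\le Y$,
\begin{equation}
b_t=a_t(R)-a_t(P)-\sum_{s|t,\ s<t}\frac st\,b_s. \label{dec}
\end{equation}
On the unit circle $|P|\le P(1)\le F(1)$, so Lemma 10 applies with $H=F(1)$.

For each vector $(c_t)$ of that lemma, compute integers $b_1,b_2,\ldots,b_Y$ in turn as follows. Evaluate $a_t(R)-c_t$ to within $1/8$, using approximations to the roots of $R$. Substitute the result for $a_t(R)-a_t(P)$ in (\ref{dec}), and round to the nearest integer. Abandon the vector if some $|b_t|$ exceeds $D$. For the correct $R$ and a vector which approximates $P$, induction shows that each $b_t$ is found exactly, since the earlier ones are exact and the error is at most $3/8$.

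The multiplicity of $\Phi_t$ in the candidate is the sum of the $b_s$ over the multiples $s\le Y$ of $t$. Keep the candidate $P$ if all these multiplicities lie between $0$ and the corresponding ones in $F$, and both $P$ and $F/P$ have nonnegative coefficients. Each trial takes polynomial time. There are $\exp(O(h\log^3D))$ choices of $R$, and since $h\le D$ there are $\exp(O(h^2\log^2D))$ vectors. $\Box$

Corollary 12. The unary problem is in NP and can be solved in time $\exp(O(\log^4n))$. Under ETH it is neither in P nor NP-hard.

Proof. A factorization is a certificate, and the time bound is Theorem 11. If the problem were NP-hard, then 3-satisfiability could be solved in quasipolynomial time, contrary to ETH. Theorem 9 excludes polynomial time. $\Box$

Every nonconstant divisor has $P(1)\ge2$, so a factorization into irreducibles has at most $\log_2n$ factors. Hence all such factorizations can be listed in time $\exp(O(\log^5n))$.

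Corollary 13. Let $F\in\N[x_1,\ldots,x_v]$ be given by its nonzero terms, with total degree $D$ and coefficient sum $H$. Suppose it is divisible by no variable and by no integer greater than $1$. Then all factorizations $F=PQ$ over $\N$ can be listed in time $v^{O(1)}\exp(O(\log^4(D+H)))$.

Proof. Choose integer weights $\lambda_1,\ldots,\lambda_v\in[1,H^2]$ in turn, so that the monomials of $F$ get distinct weights. This is possible because each pair of monomials excludes at most one value, at the last variable in which they differ. Substitute $x_i=x^{\lambda_i}$ and remove the lowest power of $x$. The result is normalized, with degree at most $H^2D$ and coefficient sum $H$, and we apply Theorem 11 to it.

Any factorization $F=PQ$ maps to one on the resulting list, and can be recovered from its image. Indeed there is no cancellation, so $P$ times a monomial of least weight in $Q$ involves only monomials of $F$, and these are identified by their weights. This determines $P$ up to a monomial, and hence exactly, as no variable divides $P$. The same holds for $Q$. We lift each listed factorization in this way where possible, and check the product. $\Box$

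Example. If $F$ has coefficients $0,1$, so do its factors. Thus for a set of at most $n$ lattice points with coordinates and dimension at most $n$, we can find in quasipolynomial time all decompositions $A+B$ in which no sum is repeated. If repeated sums are allowed, this is the NP-complete Boolean problem of \cite{KR}.

Example. Under disjoint union and Cartesian product, finite graphs form a polynomial semiring over $\N$ whose variables are the connected prime graphs, and connected graphs can be factored in polynomial time \cite{HIK}. Babai's quasipolynomial isomorphism test \cite{Bab} identifies equal variables. By Corollary 13, we can then decide in quasipolynomial time whether an arbitrary graph is a nontrivial Cartesian product.

\section{Conclusion}

Keeping multiplicities changes the complexity of Minkowski decomposition. Over $\N$, nonnegativity bounds every divisor on the unit circle, and this leaves only quasipolynomially many candidates. Under ETH there is nevertheless no polynomial time way to search them. Up to powers of $\log D$, the logarithm of the necessary time is $h^{2+o(1)}$ for coefficients of $h$ bits.

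Two questions are not settled here. In terms of $n$ alone, our exponents $2$ and $4$ do not meet. Also, for multisets whose elements are written in binary, Theorem 9 still excludes polynomial time under ETH, but Theorem 11 is quasipolynomial only if the elements have polylogarithmically many bits. So Margara's multiset problem is not NP-complete in the strong sense under ETH, while its NP-completeness for very large elements remains undecided.

Open problems:

1. What is the infimum of the $c$ for which the unary problem can be solved in time $\exp(O(\log^cn))$? Under ETH it lies between $2$ and $4$.

2. Can multisets with arbitrary binary elements be decomposed in quasipolynomial time?

3. Does a superpolynomial lower bound hold when all coefficients are $0$ or $1$?

\end{document}
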